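# Short proofs of existence and of Yau's conjecture for doublings of the Clifford torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapouleas and McGrath constructed minimal doublings of the Clifford torus with necks along torus knots, and proved that their first Laplace eigenspace is spanned by the coordinate functions. We give short, self-contained proofs of both results. Existence follows from one contraction argument on one explicit surface. The eigenvalue theorem follows from a supersolution built from the distance to the base surface, and needs no symmetry.

## 1. Introduction

Say that a closed minimal surface in $\mathbb S^3$ has **property (Y)** if its first nonzero Laplace eigenspace is spanned by the coordinate functions. This implies Yau's conjecture $\lambda_1=2$ for that surface.

### Previous results

Kapouleas–Yang [KY] and Wiygul [W] doubled the Clifford torus $\mathbb T$ along rectangular lattices. Ketover [Ke] obtained further doublings by min-max. Kapouleas–McGrath [KM, §3] doubled $\mathbb T$ along parallel torus knots by applying their general Linearized Doubling theorem [LD]. That theorem uses families of initial surfaces, tilted catenoids, obstruction spaces and the Schauder fixed point theorem. The later constructions of Chu–Stern [CS] and Caniato [C] build on [LD] and also work with families.

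Choi–Wang [CW] proved $\lambda_1\ge1$ for every closed embedded minimal surface in $\mathbb S^3$. In [KM, §§4–5], property (Y) is proved for the torus doublings of [KM] and for the side-symmetric doublings of $\mathbb S^2$ given by [LD]. The torus case uses the lattice symmetry, a flux computation and a Riccati comparison. Pigazzini [P] proved $\lambda_1=2$ for Wiygul's stacked tori, using reflections and the exact neck sizes.

### Results

Use the coordinates
$$(z,t)=(x,y,t)\mapsto\big(\sin(\tfrac\pi4+t)e^{i\sqrt2x},\ \cos(\tfrac\pi4+t)e^{i\sqrt2y}\big)\in\mathbb S^3\subset\mathbb C^2 .$$
The round metric is $dt^2+(1+\sin2t)\,dx^2+(1-\sin 2t)\,dy^2$, and $\mathbb T=\{t=0\}=\mathbb R^2/(\sqrt2\pi\mathbb Z)^2$. Translations in $z$ and the map $z\mapsto-z$ are isometries of $\mathbb S^3$.

For a subgroup $L\subset\mathbb T$ of order $N$, put
$$L^*=\{n\in\mathbb Z^2: e^{i\sqrt2\,n\cdot z}=1\text{ for all }z\in L\},\qquad q=\min_{n\in L^*\setminus 0}|n| .$$
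The lattice $L^*$ has index $N$ in $\mathbb Z^2$. The symbol $\asymp$ means that the ratio of the two sides lies between absolute positive constants.

**Theorem A.** *There is an absolute constant $N_0$ with the following property. If $N\ge N_0$ and $q\ge3$, there is a closed embedded minimal surface $M\subset\mathbb S^3$ of genus $N+1$, invariant under every isometry of $\mathbb S^3$ that preserves $L$. It is a doubling of $\mathbb T$: the union of two graphs, joined along their boundaries, over the complement of $N$ disjoint discs, each containing one point of $L$. It has property (Y), and*
$$2|\mathbb T|-|M|\asymp\frac{q^2}{N}\exp\Big(-\frac{N}{\sqrt2\,q\tan(\sqrt2\pi/q)}\Big).\tag{1}$$

Property (Y) comes from the next theorem. An *$\varepsilon$-doubling*, defined in §2, consists of two nearly flat sheets joined by small, nearly catenoidal necks.

**Theorem B.** *Let $\Sigma\subset\mathbb S^3$ be a closed embedded minimal surface with property (Y), other than a great sphere. For $\varepsilon$ small in terms of $\Sigma$, every $\varepsilon$-doubling of $\Sigma$ has property (Y). The same holds for $\varepsilon$-doublings of a great sphere that are invariant under reflection in that sphere.*

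Theorem B contains both eigenvalue theorems of [KM].

### What is new

Two observations shorten the proofs.

1. With the right neck size, the Jacobi operator of the initial surface is invertible on symmetric functions. Its inverse is polynomially bounded in $N$, while the error is exponentially small. No parameters, obstruction spaces or decay weights are needed.
2. On any minimal surface near $\Sigma$, a concave function of the distance to $\Sigma$ is a supersolution of $\Delta+2+|A_\Sigma|^2-o(1)$. This replaces the whole analysis of odd eigenfunctions in [KM].

The Green's function ansatz for the initial surface is due to Kapouleas [K]. Symmetrizing the metric and splitting into even and odd functions is taken from [KM]. We also use Barta's supersolution argument [B] and extension across holes as in Rauch–Taylor [RT]. The proofs of Theorems A and B use only textbook facts, mainly elliptic estimates [GT].

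### The torus knot doublings of [KM]

Let $v=(a,b)$ be a pair of coprime positive integers. The set $L$ of [KM] is a subgroup of order $N=km$. It has $m$ equally spaced points on each of $k$ equally spaced parallel $(a,b)$-knots.

Every $n\in L^*$ satisfies $m\mid n\cdot v$. Those with $n\cdot v=0$ are the multiples of $k(-b,a)$. Hence
$$\min(k|v|,\,m/|v|)\le q\le k|v| .$$
So Theorem A applies whenever $k|v|\ge3$ and $m>Ck|v|$, with $C=\max(3,N_0)$. It gives a doubling of genus $km+1$. For $m\ge k|v|^2$ we have $q=k|v|$, and (1) reads
$$2|\mathbb T|-|M|\asymp\frac{k|v|^2}{m}\exp\Big(-\frac{m}{\sqrt2|v|\tan\frac{\sqrt2\pi}{k|v|}}\Big).$$
This is the existence theorem of [KM], with two corrections to its statement.

* The area formula in [KM] omits the factor $k|v|^2$. We recover that formula for fixed $k$ and $v$. The version that is uniform in all parameters is (1).
* The condition $k|v|\ge3$ excludes the three triples excluded in [KM], and also $(a,b,k)=(1,1,2)$. The statement is false for this triple. Here $L$ consists of regular $m$-gons on two orthogonal great circles, so it has at least $m^2$ symmetries. By Hurwitz's bound, a surface of genus $2m+1$ has at most $336m$.

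Two further statements of [KM] are not reproved. The first is the existence of a variant with three necks per cell, although Theorem B does apply to those surfaces. The second is the lower bound $cm^2$ for the number of doublings of genus $m+1$. Its derivation treats different $v$ as giving different configurations, but $\mathbb T$ has only $\sum_{d\mid m}d=O(m\log\log m)$ subgroups of order $m$. We do not claim that bound.

Throughout, $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

## 2. Proof of Theorem B

Let $t$ be the signed distance to $\Sigma$, and identify a neighbourhood of $\Sigma$ with $\Sigma\times(-t_0,t_0)$.

**Definition.** A closed embedded minimal surface $M\subset\{|t|\le\varepsilon\}$ is an *$\varepsilon$-doubling* of $\Sigma$ if there are a nonempty finite family of disjoint discs $D(p,\delta_p)\subset\Sigma$, of total area at most $\varepsilon$, and numbers $0<\tau_p\le\varepsilon\delta_p$, such that:

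**(a)** Over the complement $U$ of the discs, $M$ consists of the graphs of a positive and a negative function, with gradients at most $\varepsilon$.

**(b)** Over $D(p,\delta_p)$, in normal coordinates $z$ at $p$, $M$ is the image of an annulus around the waist of the catenoid $|z|=\tau_p\cosh(t/\tau_p)$ under a diffeomorphism $\mathrm{id}+Y$, with $|Y|\le\varepsilon\tau_p$ and $|dY|\le\varepsilon$.

**Remark.** The surfaces studied in [KM] are of this type by construction [LD, Definition 3.17, Lemma 3.19, Theorem 5.7]. For a fixed small $\alpha>0$, as the neck sizes tend to zero:

* The initial surface consists of catenoids over the discs $D(p,\tau_p^\alpha)$, raised and tilted by $o(\tau_p)$, and of two graphs of $C^1$ norm $o(1)$ elsewhere.
* These discs have total area $o(1)$, since the discs $D(p,\tau_p^{\alpha/100})$ are disjoint.
* The minimal surface is a normal graph over the initial surface, with height $o(\min\tau_p)$ and gradient $o(1)$.

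The signs in (a) hold for the torus doublings because the two graphs stay at distance at least $\min\tau_p$ above and below $\mathbb T$. For side-symmetric doublings of $\mathbb S^2$ they follow from embeddedness. Thus Theorem B applies once the necks are small, as [KM] also assumes.

Put $M^+=M\cap\{t\ge0\}$ and $V=2+|A_\Sigma|^2$, extended independently of $t$. In this section constants depend only on $\Sigma$.

**Lemma 1.** *Let $M\subset\{|t|\le\varepsilon\}$ be any closed minimal surface, with $\varepsilon$ small. For $f\in H^1_0(M\cap\{t>0\})$,*
$$\int|\nabla f|^2\ge\int(V-C\varepsilon)f^2 .$$

*Proof.* Let $\nu$ be the unit normal of $M$. Minimality gives $\Delta_Mt=\Delta_{\mathbb S^3}t-\nabla^2t(\nu,\nu)$. The formula for the mean curvature of parallel surfaces gives $\Delta_{\mathbb S^3}t=-Vt+O(t^2)$. Also $\nabla^2t(\partial_t,\cdot)=0$, and the part of $\nu$ orthogonal to $\partial_t$ has length $|\nabla^Mt|$. So, for some constant $K>0$,
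$$\Delta_Mt\le-(V-C\varepsilon)t+K|\nabla^Mt|^2\quad\text{on }M^+ .$$
Let $w=1-e^{-Kt}$. Where $t>0$ we have $0<w\le Kt$, and therefore
$$\Delta_Mw=Ke^{-Kt}\big(\Delta_Mt-K|\nabla^Mt|^2\big)\le-(V-C'\varepsilon)w .$$
For $f$ compactly supported in $\{t>0\}$, multiply by $f^2/w$ and integrate by parts:
$$\int(V-C'\varepsilon)f^2\le\int\big(2f\,\nabla f\cdot\nabla\log w-f^2|\nabla\log w|^2\big)\le\int|\nabla f|^2 .$$
The general case follows by density. ∎

It suffices to prove Theorem B for the late terms of any sequence of $\varepsilon_j$-doublings $M=M_j$ with $\varepsilon_j\to0$.

**Step 1: an almost isometric reflection.** On each neck let $\theta=\arg z$ and
$$s=(1-\chi)\,t/\tau_p+\chi\,\operatorname{sgn}(t)\operatorname{arccosh}(|z|/\tau_p),\qquad\chi=\chi(|t|/\tau_p).$$
On the exact catenoid, $s=t/\tau_p$. So by (b), $(s,\theta)$ are coordinates on the part $|s|\le4$ of the neck. There the induced metric $g$ is $(1+o(1))\tau_p^2\cosh^2 s\,(ds^2+d\theta^2)$. Outside the regions $|s|<3$, $M$ consists of two graphs whose gradients are bounded and opposite up to $o(1)$.

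Define $\rho(s,\theta)=(-s,\theta)$ for $|s|\le4$, and let $\rho$ exchange the two graphs elsewhere. The two definitions agree for $3\le|s|\le 4$. Thus $\rho$ is a smooth involution that exchanges the halves of $M$, fixes $\partial M^+$ pointwise, and satisfies $\rho^*g=(1+o(1))g$.

**Step 2: compactness.** Map $M^+$ onto $\Sigma\setminus\bigcup D(p,\tau_p)$ as follows. On each collar $0\le s\le3$, use $(s,\theta)\mapsto\tau_p\kappa(s)e^{i\theta}$, where $\kappa$ is affine with $\kappa(0)=1$ and $\kappa(3)=\cosh3$. Elsewhere use the projection to $\Sigma$. This map distorts the metric by a bounded factor, and by $1+o(1)$ over $U$.

Transplant $f\in H^1(M^+)$ by this map, and extend it into each hole as a harmonic function of $z$. Call the result $Ef$. For the unit disc $D_1$, the trace and Poincaré inequalities give
$$\|\nabla Ef\|_{L^2(D_1)}\le C\|\nabla f\|_{L^2(D_2\setminus D_1)},\qquad\|Ef\|_{L^2(D_1)}\le C\|f\|_{H^1(D_2\setminus D_1)} .$$
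By scaling, the linear maps $E:H^1(M^+)\to H^1(\Sigma)$ are uniformly bounded.

Suppose $f_j$ is bounded in $H^1(M_j^+)$. By Rellich's theorem, a subsequence of $Ef_j$ converges to some $f$, weakly in $H^1(\Sigma)$ and strongly in $L^2$. Since $|\Sigma\setminus U_j|\to0$, the $L^2$ norm of $Ef_j$ on $\Sigma\setminus U_j$ tends to zero, and $1_{U_j}\nabla Ef_j\rightharpoonup\nabla f$. Hence
$$\int_{M_j^+}f_j^2\to\int_\Sigma f^2,\qquad\int_{M_j^+}Vf_j^2\to\int_\Sigma Vf^2,\qquad\liminf\int_{M_j^+}|\nabla f_j|^2\ge\int_\Sigma|\nabla f|^2.\tag{2}$$

**Step 3: the spectrum of $M^+$.** List eigenvalues with multiplicity, starting from $\lambda_0$. Write $\lambda_i^{\rm Neu}$ and $\lambda_i^{\rm Dir}$ for the Neumann and Dirichlet eigenvalues of $M^+$. In bounding a lower limit we may pass to a subsequence attaining it, and assume it is finite.

In the span of the first $i+1$ Neumann eigenfunctions, choose $f_j$ of unit norm with $Ef_j$ orthogonal to the first $i$ eigenfunctions of $\Sigma$. The limit $f$ has unit norm and the same orthogonality. So (2) gives
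$$\liminf\lambda_i^{\rm Neu}\ge\lambda_i(\Sigma).\tag{3}$$
Next let $f_j$ be the lowest Dirichlet eigenfunction, with unit norm. Lemma 1 and (2) give a function $f$ of unit norm with
$$\liminf\lambda_0^{\rm Dir}\ge2+\int_\Sigma|A_\Sigma|^2f^2.\tag{4}$$

**Step 4: counting.** On a closed minimal surface other than a great sphere, the coordinates are four independent eigenfunctions with eigenvalue $2$. So (Y) is equivalent to $\lambda_5>2$.

Suppose $\Sigma$ is not a great sphere. Its Hopf differential is holomorphic and nonzero, so $A_\Sigma$ has isolated zeros and the right side of (4) exceeds $2$.

The map $\rho$ is an isometry of $g'=\frac12(g+\rho^*g)$. Splitting functions into even and odd parts shows that the spectrum of $(M,g')$ is the union of the Neumann and Dirichlet spectra of $(M^+,g')$. Since $g'=(1+o(1))g$, the min-max principle gives
$$\liminf\lambda_5(M)\ge\liminf\min\big(\lambda_5^{\rm Neu},\lambda_0^{\rm Dir}\big)>2 .$$
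This proves (Y). For $\Sigma=\mathbb T$, where $\lambda_5(\mathbb T)=4$ and $|A_\Sigma|^2=2$, the lower bound is $4$.

If $\Sigma$ is a great sphere, split functions using the given reflection. By (3), $\liminf\lambda_4^{\rm Neu}\ge6$. So the even eigenfunctions with eigenvalue at most $2$ are spanned by $1$ and the three even coordinates. The odd coordinate $\sin t$ is a positive Dirichlet eigenfunction on the connected surface $M^+$. Hence the lowest odd eigenvalue is $2$ and is simple. ∎

## 3. The lattice and its Green's function

From now on $q\ge3$, $N$ is large, and $c,C>0$ denote absolute constants. Let $G\subset O(4)$ be the stabilizer of $L$.

**Lemma 2.** *$G$ preserves $\mathbb T$.*

*Proof.* The image of $\mathbb T$ under an element of $G$ contains $L$. It is the zero set of a quadratic form whose matrix $S$ is trace-free and satisfies $S^2=I$. Write this form on $\mathbb C^2$ as
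$$c_0(|w_1|^2-|w_2|^2)+\operatorname{Re}(c_1w_1^2+c_2w_2^2+c_3w_1w_2+c_4w_1\bar w_2).$$
Comparing the traces of the two diagonal $2\times2$ blocks of $S^2$ gives $|c_1|=|c_2|$.

On $\mathbb T$ the form is a combination of the characters with $n=(\pm2,0),(0,\pm2),(\pm1,\pm1)$. Distinct characters of $L$ are independent. So each $n$ that occurs is congruent modulo $L^*$ to another that occurs.

If $c_1,c_2\ne0$, then since $q\ge3$, $L^*$ contains one of $(4,0),(3,\pm1)$ and one of $(0,4),(\pm1,3)$. This forces $N\le16$. Hence $c_1=c_2=0$. The vectors $(\pm1,\pm1)$ are pairwise incongruent, so $c_3=c_4=0$. ∎

The operator $\Delta+4$ on $\mathbb T$ is invertible on $L$-invariant functions, where its eigenvalues are $4-2|n|^2$ for $n\in L^*$. Let $\Phi$ be the $L$-invariant solution of
$$(\Delta+4)\Phi=2\pi\sum_{p\in L}\delta_p .$$
By uniqueness $\Phi$ is $G$-invariant, and in particular even. Let $r=\operatorname{dist}(z,L)$, and define the neck size $\tau$ by
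$$\Phi=\log(2r/\tau)+o(1)\quad\text{as }r\to0 .$$
Since $NL=0$, distinct points of $L$ are more than $4/N$ apart.

**Notation.** Write $f\preceq w$ if $|f|\le CN^Cw$. Write $f=O^*(w)$ if $r^j|\nabla^jf|\preceq w$ for each fixed $j\ge0$.

**Lemma 3.** *We have*
$$\tau\asymp\frac qN\exp\Big(-\frac{N}{2\sqrt2\,q}\cot\frac{\sqrt2\pi}q\Big),\qquad e^{-CN}\le\tau\le e^{-cN}.\tag{5}$$
*Moreover:*

1. *$|\Phi|\le CN+|\log r|$ everywhere, and $\Phi=O^*(1)$ for $r\ge\tau$;*
2. *$\Phi\ge1$ for $r\ge\sqrt\tau$;*
3. *$\Phi=\log(2r/\tau)+O^*(r^2)$ for $\tau\le r\le1/N$.*

By (5), every positive power of $\tau$ absorbs every power of $N$. We use this without further comment.

*Proof.* Take orthonormal coordinates $(\xi,\eta)$ with the $\eta$-axis along a shortest vector of $L^*$. The preimage of $L$ in $\mathbb R^2$ then has a basis $(\ell,0),(\sigma,h)$, where
$$h=\sqrt2\pi/q\le\sqrt2\pi/3<\pi/2,\qquad\ell=\sqrt2\pi q/N .$$
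Minkowski's theorem gives $\pi q^2\le4N$. So $h/\ell\ge\pi/4$ and $\ell\le CN^{-1/2}$.

Expand $\Phi$ in a Fourier series in $\xi$ and solve the resulting equations in $\eta$. With $\mu_j=\sqrt{j^2-\ell^2/\pi^2}$, this gives, for $|\eta|\le h/2$,
$$\Phi=\frac{Nh}{4\pi}\frac{\cos(h-2|\eta|)}{\sin h}-\sum_{l\in\mathbb Z}\sum_{j\ge1}\frac{e^{-2\pi\mu_j|\eta-lh|/\ell}}{\mu_j}\cos\frac{2\pi j(\xi-l\sigma)}\ell .$$

The terms with $l\ne0$ sum to $O(1)$, because $h/\ell\ge\pi/4$. In the terms with $l=0$, replacing $\mu_j$ by $j$ costs $O(1)$ in total. Indeed $j-\mu_j=O(1/j)$, and $|\partial_\mu(e^{-\mu u}/\mu)|\le\mu^{-2}$ for $u\ge0$. After this replacement, those terms contribute
$$\log\big|1-e^{2\pi(i\xi-|\eta|)/\ell}\big|=\log\min(d/\ell,1)+O(1),$$
where $d\ge r$ is the distance to $\ell\mathbb Z\times\{0\}$. Therefore
$$\Phi=\frac{Nh}{4\pi}\frac{\cos(h-2|\eta|)}{\sin h}+\log\min(d/\ell,1)+O(1).\tag{6}$$

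Letting $d\to0$ gives $\log(\ell/\tau)=\frac N{4\pi}h\cot h+O(1)$. Since $c\le h\cot h\le1$, this proves (5).

The strip $|\eta|\le h/2$ contains a fundamental domain. So (6) and interior estimates give item 1. The first term of (6) is smallest at $\eta=0$, so $\Phi\ge\log(\min(r,\ell)/\tau)-C$. This gives item 2.

For item 3, subtract from $\Phi$ the radial (Bessel) solution of $(\Delta+4)u=0$ of the form $\log r+O(r^2|\log r|)$. The difference is a smooth even solution on $D(0,2/N)$, with mean square $O(N^2)$. Its derivatives on $D(0,1/N)$ are therefore $\preceq1$. Its gradient vanishes at $0$, and Taylor's theorem finishes the proof. ∎

## 4. Proof of Theorem A

### 4.1 The initial surface

Let $M_0$ be the union of the graphs $t=\pm u$ over $\{r\ge\tau\}$, where
$$u=(1-\chi)\,\tau\operatorname{arccosh}(r/\tau)+\chi\,\tau\Phi,\qquad\chi=\chi(r/\sqrt\tau).$$
Its part $r\le\sqrt\tau$ consists of the *necks*
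$$(z,t)=(p+\tau\cosh s\,e^{i\theta},\ \tau s),\qquad p\in L .$$
On a neck, $r=\tau\cosh s$ and $|s|\le CN$.

By Lemma 3, $u\ge\tau$ for $r\ge2\tau$. So $M_0$ is a smooth embedded $G$-invariant surface of genus $N+1$. Orient it by the normal pointing out of the region between the sheets. This normal is $G$-invariant. Lemma 3 also gives
$$\tau\operatorname{arccosh}(r/\tau)-\tau\Phi=O^*(\tau^3r^{-2}+\tau r^2)\qquad(2\tau\le r\le2\sqrt\tau).\tag{7}$$

Let $H$ be the mean curvature of $M_0$ in $\mathbb S^3$, with the sign for which its linearization is $J=\Delta_{M_0}+|A|^2+2$.

**Lemma 4.** *On $M_0$ we have $r^2H=O^*(\tau^2)$. Moreover*
$$r^2J=\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s+O^*(\tau)\qquad(r\le\sqrt\tau),\tag{8}$$
$$r^2J=r^2(\Delta+4)+O^*(\sqrt\tau)\qquad(r\ge\tau^{3/4}).\tag{9}$$
*The errors in (8) and (9) are operators of order at most two in $r\nabla$, with coefficients of the stated size.*

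*Proof.* Let $\nu=(\nu',\nu_3)$, $A_e$, $H_e$ and $\Delta_e$ be the normal, second fundamental form, mean curvature and Laplacian of $M_0$ for the Euclidean metric $|dz|^2+dt^2$. From the definition of $M_0$,
$$t=O^*(\tau),\qquad\nu'=O^*(\tau/r),\qquad A_e=O^*(\tau/r^2).$$

The round metric differs from the Euclidean one by $O(t)$. Hence $A=(1+O(t))A_e+\Gamma$, where $\Gamma$ is the round second fundamental form of the affine tangent plane in the coordinates $(z,t)$. Both $\Gamma$ and the factor $1+O(t)$ are smooth functions of $(t,\nu)$.

The trace of $\Gamma$ is even in $\nu'$, because $z\mapsto-z$ is an isometry. At $\nu'=0$ it equals $2\nu_3\tan2t$. At $\nu'=0$ and $t=0$ we have $|\Gamma|^2=2$. Taylor expansion now gives
$$r^2H=r^2(H_e+4t\nu_3)+O^*(\tau^2),\qquad r^2J=r^2(\Delta_e+|A_e|^2+4)+O^*(\tau).$$

On the necks, $H_e=0$, $r^2\le\tau$, and $r^2(\Delta_e+|A_e|^2)=\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s$. This proves (8), and the bound on $H$ there.

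For $r\ge\tau^{3/4}$, both $|\nabla u|^2$ and $r^2|A_e|^2$ are $O^*(\tau^2/r^2)=O^*(\sqrt\tau)$. This proves (9).

For $r\ge\sqrt\tau$, the formula $H_e=\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$ gives
$$r^2(H_e+4t\nu_3)=r^2(\Delta+4)(u-\tau\Phi)+O^*(\tau^4/r^2).$$
The function $u-\tau\Phi$ vanishes for $r\ge2\sqrt\tau$, so the right side is $O^*(\tau^2)$ by (7). ∎

### 4.2 Inverting the Jacobi operator

For $x\in M_0$, magnify the ball in $M_0$ of radius $r(x)/10$ about $x$ by the factor $1/r(x)$. The resulting surfaces have uniformly bounded geometry, since each is close to a piece of a plane or of a catenoid at unit scale. Let $\|f\|_j$ be the supremum of the $C^{j,1/2}$ norms of $f$ on these magnified balls. The Schauder estimates give
$$\|\phi\|_2\le C\big(\sup|\phi|+\|r^2J\phi\|_0\big).\tag{10}$$

**Proposition 5.** *Every $G$-invariant $\phi\in C^{2,1/2}(M_0)$ satisfies $\|\phi\|_2\preceq\|r^2J\phi\|_0$.*

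*Proof.* Put $\omega=\|r^2J\phi\|_0+\tau^{1/4}\|\phi\|_2$. It suffices to show $\sup|\phi|\preceq\omega$, because the term $\tau^{1/4}\|\phi\|_2$ can then be absorbed in (10).

Write $\phi_\pm$ for the restrictions of $\phi$ to the two sheets, viewed as functions of $z$. By (8) and (9),
$$(\partial_s^2+\partial_\theta^2+2\operatorname{sech}^2s)\phi\preceq\omega\quad(r\le\sqrt\tau),\qquad r^2(\Delta+4)\phi_\pm\preceq\omega\quad(r\ge\tau^{3/4}).\tag{11}$$
On a neck, split $\phi=\bar\phi(s)+\phi^\perp$, where $\bar\phi$ is the average over $\theta$. Both parts satisfy the first estimate in (11).

*The oscillating part.* The symmetry $z\mapsto2p-z$ makes $\phi$ $\pi$-periodic in $\theta$. So $\phi^\perp$ contains only Fourier modes of order at least $2$. Let $y(s)=\|\phi^\perp(s,\cdot)\|_{L^2(d\theta)}$. Wherever $y>0$,
$$y''\ge y^{-1}\langle\phi^\perp,\partial_s^2\phi^\perp\rangle\ge(4-2)y-\omega'\ge y-\omega',$$
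for a constant $0\le\omega'\preceq\omega$. Since $r''=r$, the maximum principle on the neck gives
$$y\le\omega'+3\sup|\phi|\cdot r/\sqrt\tau .$$
Thus $y\preceq\omega$ for $r\le4\tau^{3/4}$. Interior estimates then give $|\phi^\perp|+r|\nabla\phi^\perp|\preceq\omega$ for $r\le2\tau^{3/4}$.

*The average.* The equation $f''+2\operatorname{sech}^2s\,f=0$ has the solutions $\tanh s$ and $1-s\tanh s$, with Wronskian $-1$. Put $\alpha=\bar\phi'(0)$ and $\beta=\bar\phi(0)$. These numbers are the same on every neck, and $|\alpha|+|\beta|\le C\|\phi\|_2$. Since $|s|\le CN$, variation of constants and the bound on $\phi^\perp$ give
$$\phi-\alpha\tanh s-\beta(1-s\tanh s)\preceq\omega\qquad(r\le2\tau^{3/4}).\tag{12}$$

On the annuli $\tau^{3/4}\le r\le2\tau^{3/4}$ we have $\tanh s=\pm1+O^*(\sqrt\tau)$. By (7), we also have $|s|=\Phi+O^*(\sqrt\tau)$. So on these annuli
$$\phi_\pm+\beta\Phi-(\beta\pm\alpha)\preceq\omega.\tag{13}$$
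Both (12) and (13) also hold after one application of $r\nabla$.

*The sheets.* Define $L$-invariant functions on the whole torus by
$$\psi_\pm=\chi\cdot(\phi_\pm+\beta\Phi)+(1-\chi)(\beta\pm\alpha),\qquad\chi=\chi(r/\tau^{3/4}).$$
Let $\hat r=\max(r,\tau^{3/4})$. From (11), (13) and $\tau^{3/2}|\beta\pm\alpha|\le C\omega$, we get
$$(\Delta+4)\psi_\pm\preceq\omega\,\hat r^{-2}.$$

By $L$-invariance, $2\pi N\psi_\pm=\Phi*(\Delta+4)\psi_\pm$. We claim that $|\Phi|*\hat r^{-2}\preceq1$. The part of $\Phi$ on $\{r\ge\tau\}$ is $\preceq1$, and $\int\hat r^{-2}\preceq1$. The remaining part of $\Phi$ has $L^1$ norm $\preceq\tau^2$, and $\hat r^{-2}\le\tau^{-3/2}$. This proves the claim, so $\psi_\pm\preceq\omega$.

Evaluating at a point of $L$ gives $\beta\pm\alpha\preceq\omega$ for both signs. Hence $\alpha,\beta\preceq\omega$. Now (12) gives $\phi\preceq\omega$ for $r\le2\tau^{3/4}$. Elsewhere $\phi_\pm=\psi_\pm-\beta\Phi\preceq\omega$. ∎

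The operator $J$ is elliptic and self-adjoint, and it commutes with $G$. By Proposition 5 it is therefore an isomorphism $C^{2,1/2}\to C^{0,1/2}$ on $G$-invariant functions.

### 4.3 The minimal surface

Write the mean curvature of the normal graph of $\phi$ over $M_0$ as $H+J\phi+Q(\phi)$. On a magnified ball, the graph function is $\phi/r(x)$, and mean curvature is multiplied by $r(x)$. There the mean curvature is a uniformly smooth function of the 2-jet of the graph function. Since $r\ge\tau$, Taylor's theorem gives
$$\|r^2(Q(\phi)-Q(\psi))\|_0\le C\tau^{-1}(\|\phi\|_2+\|\psi\|_2)\|\phi-\psi\|_2$$
whenever $\|\phi\|_2,\|\psi\|_2\le\tau^{3/2}$.

Consider the map $\phi\mapsto-J^{-1}(H+Q(\phi))$ on the $G$-invariant functions with $\|\phi\|_2\le\tau^{3/2}$. By Lemma 4 and Proposition 5, its values have norm $\preceq\tau^2$, and its Lipschitz constant is $\preceq\sqrt\tau$. So it is a contraction of this ball. Its fixed point is smooth by elliptic regularity, and satisfies
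$$\|\phi\|_2\preceq\tau^2.\tag{14}$$
The normal graph $M$ of $\phi$ is a $G$-invariant minimal surface of genus $N+1$.

By (14), the two sheets over $\{r\ge2\tau\}$ remain graphs. One lies above $\mathbb T$ and one below, since $u\ge\tau$ there.

Over $\{r\le4\tau\}$, each neck has the form $r=\tau F(t/\tau,\theta)$, with $F$ close in $C^2$ to $(s,\theta)\mapsto\cosh s$. So $F(\cdot,\theta)$ is strictly convex with a nondegenerate minimum. The neck therefore consists of two graphs joined over the smooth curve $r=\tau\min F(\cdot,\theta)$. Hence $M$ is an embedded doubling with one hole around each point of $L$.

By (14) again, $M$ is an $\varepsilon$-doubling, with discs of radius $\tau^{3/4}$ and $\varepsilon\preceq\tau^{1/4}$. Theorem B gives property (Y).

### 4.4 The area

The ratio of the area elements of $M$ and $M_0$ is $1-H\phi+O(|\nabla\phi|^2+\phi^2/r^2)$. Since $\int_{M_0}r^{-2}\preceq1$, Lemma 4 and (14) give $|M|-|M_0|\preceq\tau^4$.

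Cut $M_0$ at $r_0=\tau^{3/4}$, and write $\approx$ for equality up to an error $\preceq\tau^{5/2}$. With $\tau\cosh s_0=r_0$, the part $r\le r_0$ has area
$$\approx2\pi N\tau^2(s_0+\sinh s_0\cosh s_0)\approx2\pi N\tau^2\log(2r_0/\tau)+2\pi Nr_0^2-\pi N\tau^2 .$$

For $r\ge r_0$, (7) gives $u=\tau\Phi+O^*(\tau^{3/2})$. So the area element of either sheet is
$$\sqrt{\cos^22u+|\nabla u|^2\mp(u_x^2-u_y^2)\sin2u}=1+\tfrac12\tau^2(|\nabla\Phi|^2-4\Phi^2)+O^*(\tau^{5/2}r^{-2}).$$
Integrating by parts and using item 3 of Lemma 3, the two sheets have total area
$$\approx2|\mathbb T|-2\pi Nr_0^2-\tau^2\int_{r=r_0}\Phi\,\partial_r\Phi\approx2|\mathbb T|-2\pi Nr_0^2-2\pi N\tau^2\log(2r_0/\tau).$$

Adding the two parts gives $|M|\approx2|\mathbb T|-\pi N\tau^2$. With (5), this proves (1) and completes the proof of Theorem A. ∎

## References

[B] J. Barta, *Sur la vibration fondamentale d'une membrane*, C. R. Acad. Sci. Paris 204 (1937).

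[C] R. Caniato, *Negatively curved minimal surfaces in the round four-sphere*, arXiv:2610.12238.

[CS] A. C.-P. Chu and D. Stern, *Minimal surface doublings and electrostatics for Schrödinger operators*, arXiv:2509.18630.

[CW] H. I. Choi and A.-N. Wang, *A first eigenvalue estimate for minimal hypersurfaces*, J. Differential Geom. 18 (1983).

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.

[K] N. Kapouleas, *Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I*, J. Differential Geom. 106 (2017), 393–449.

[Ke] D. Ketover, *Flipping Heegaard splittings and minimal surfaces*, preprint (2022).

[KM] N. Kapouleas and P. McGrath, *New minimal surface doublings of the Clifford torus and contributions to questions of Yau*, arXiv:2411.00613.

[KY] N. Kapouleas and S.-D. Yang, *Minimal surfaces in the three-sphere by doubling the Clifford torus*, Amer. J. Math. 132 (2010).

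[LD] N. Kapouleas and P. McGrath, *Generalizing the Linearized Doubling approach, I: General theory and new minimal surfaces and self-shrinkers*, Camb. J. Math. 11 (2023), 299–439.

[P] A. Pigazzini, *Yau's conjecture for the stacked Clifford tori of Wiygul*, arXiv:2609.07423.

[RT] J. Rauch and M. Taylor, *Potential and scattering theory on wildly perturbed domains*, J. Funct. Anal. 18 (1975).

[W] D. Wiygul, *Minimal surfaces in the 3-sphere by stacking Clifford tori*, J. Differential Geom. 114 (2020), 467–549.
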